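\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\cB}{{\cal B}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cV}{{\cal V}}
\newcommand{\FP}{\mathop{\rm FP}}
\newcommand{\ad}{\mathop{\rm ad}}
\numberwithin{equation}{section}

\begin{document}
\title{Vacuum energy for Yang-Mills fields in $R^d\times S^1$:
Three loops with an arbitrary Wilson line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The vacuum energy of the pure Yang-Mills (YM) system in $R^d\times S^1$
depends on the Wilson line around $S^1$. This dependence is known to two
loops, while only partial results exist at three loops. Here we obtain the
complete three-loop term of the gauge-invariant potential, for any compact
simple group, any dimension and any Wilson line which leaves only the
maximal torus unbroken. In four dimensions we renormalize the result and
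reduce it to a one-dimensional integral. For $SU(2)$ it is given explicitly
by Hurwitz zeta functions and one convergent series. Unlike the two-loop
term, it is not proportional to the one-loop potential. As checks, we
recover the one-loop beta function and the known three-loop free energy
without a Wilson line.
\end{abstract}

\section{Introduction}
A gauge field on a circle has a Wilson line which cannot be gauged away. Its
classical energy vanishes, so the vacuum is selected by quantum effects. In
Kaluza-Klein theories this leads to the Hosotani mechanism \cite{Hos}. At
finite temperature the same vacuum energy is the potential for the order
parameter of deconfinement, whose one-loop form was found in \cite{GPY}.

Shiraishi and Hirenzaki \cite{SH} calculated the two-loop term for $SU(2)$
in $D=d+1$ dimensions in the Feynman gauge. For higher loops they proposed
an approximation which keeps a part of the four-point interaction. Away from
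its stationary points, a potential of this kind depends on the gauge. The
remedy is to fix the Wilson line itself instead of the background field
\cite{BKA}. In four dimensions the two-loop term then becomes a multiple of
the one-loop term \cite{DGK}. The two-loop potential in five dimensions has
been studied in \cite{HSY}.

Much more is known when the Wilson line is trivial. The three-loop free
energy was obtained in \cite{AZ,BN}, and the order $g^6$ has recently been
completed \cite{g6}. With a Wilson line, the expansion has stopped at the
ring term of order $g^3$ \cite{GKA}. The work closest to ours is that of
Nishimura, Korthals Altes, Pisarski and Skokov \cite{NKPS}. For $SU(N)$ at
large $N$ they reduced six of the seven three-loop graphs to two
sum-integrals. They left open the evaluation of one of these, the gluon ring
graph, and the completion of the terms required by gauge invariance. We know
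of no later complete calculation.

In Sect.~2 we obtain the whole three-loop term for a general group and
dimension. The result is (\ref{main}). In Sect.~3 we evaluate it in four
dimensions, with the results (\ref{u3}) for a general group and (\ref{su2})
for $SU(2)$. The last section contains a summary and some open problems.

Two comments on the framework are needed. We work in dimensionally
regularized perturbation theory, where scaleless integrals vanish. Also, we
borrow several techniques. The splitting of the gluon self-energy and the
use of three-dimensional position space come from Arnold and Zhai \cite{AZ}.
That a gauge-invariant source makes the self-energy transverse was shown in
\cite{KNPS}.

\section{The three-loop contributions to vacuum energy of Yang-Mills system
in $R^d\times S^1$ space}
Let the circumference of $S^1$ be $1/T$, call its direction $0$, and put
$n=D-2$. The background enters through $D_0=\partial_0+\ad\varphi$, with
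$\varphi$ in the Cartan subalgebra. We write $(\ ,\ )$ for the invariant
bilinear form and choose an orthonormal complex basis with
$[\varphi,e_a]=i(\alpha_a\cdot\varphi)e_a$. Here $\alpha_a$ is a root or
zero, and $e_{\bar a}$ is the conjugate of $e_a$. A line of colour $a$ has
momentum $P=(\omega,{\bf p})$, where
\[
\omega\in2\pi T({\mathbb Z}+q_a),\qquad
q_a=\frac{\alpha_a\cdot\varphi}{2\pi T}\bmod 1,\qquad 0\le q_a<1 .
\]
We assume $q_\alpha\ne0$ for every root $\alpha$. Sums over $a$ include the
Cartan directions.

With $\int_P=T\sum_\omega\int d^dp/(2\pi)^d$, the one-loop integrals are
\begin{equation}
I_a=\int_P\frac1{P^2},\quad J_a=\int_P\frac{\omega}{P^2},\quad
E_a=\int_P\frac1{\omega P^2},\quad H_a=\int_P\frac1{P^4},
\end{equation}
where terms with $\omega=0$ are dropped. Labelling lines by numerals, we
define the colour factors
\begin{gather}
C_{12}=\|[e_1,e_2]\|^2,\qquad
N_{12,34}=|([e_1,e_2],[e_{\bar3},e_{\bar4}])|^2,\nonumber\\
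M_{12,34}=N_{1\bar3,\bar24}-N_{1\bar4,\bar23}.
\end{gather}
They obey $\sum_2C_{12}=C_A$ and $\sum_{34}N_{12,34}=C_AC_{12}$, where $C_A$
is the adjoint Casimir. The commutator $[\ad e_a,(\ad e_a)^\dagger]$
multiplies $e_b$ by $\alpha_a\cdot\alpha_b$. Hence, whenever
$o_{\bar a}=-o_a$,
\begin{equation}
\sum_ao_a\ad e_a(\ad e_a)^\dagger e_b
=\frac12\sum_ao_a(\alpha_a\cdot\alpha_b)\,e_b
=-\sum_ao_aC_{ab}\,e_b .
\label{odd}
\end{equation}

First we define the potential. Let $\Theta({\bf x})$ be the Cartan element
which describes the eigenvalues of the Wilson line at ${\bf x}$, normalized
so that $\Theta=\varphi$ on the background. We add the gauge-invariant term
$-\lambda\cdot\Theta$ to the Lagrangian. The potential
$U=U_1+g^2U_2+g^4U_3+\cdots$ is the Legendre transform of the resulting
vacuum energy, so it is independent of the gauge. We calculate in the
background Feynman gauge \cite{Abb}. Write the sum of one-particle
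irreducible graphs as
\[
\Omega(\varphi,\lambda)=-\lambda\cdot\varphi+U_1+g^2\Omega_2+g^4\Omega_3,
\qquad U_1=\frac n2\sum_a\int_P\ln P^2 .
\]
Then $U(\vartheta)$ is the stationary value of
$\Omega+\lambda\cdot\vartheta$ with respect to $\varphi$ and $\lambda$.

The source produces new vertices. Let $gA$ be the fluctuation of the $0$
component at a fixed ${\bf x}$, and expand
$F=\lambda\cdot\Theta=\sum g^kF_k$. The constant Cartan mode of $A$ merely
shifts $\varphi$, and its self-contraction is scaleless, so we leave it out.
Gauge invariance implies that $\Lambda=\delta F/\delta(gA)$ obeys
$D_0\Lambda+g[A,\Lambda]=0$. The constant Cartan part of $\Lambda$ is
$\partial_\varphi F$. Let $D_0^{-1}$ annihilate that mode and put
$\chi=D_0^{-1}A$. Order by order,
\begin{gather*}
\Lambda_0=\lambda,\qquad\Lambda_1=-[\chi,\lambda],\qquad
\Lambda_2=D_0^{-1}[A,[\chi,\lambda]]+\partial_\varphi F_2,\\
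kF_k=(A,\Lambda_{k-1})=([\chi,A],\Lambda_{k-2}),
\end{gather*}
where the scalar products are averaged over $S^1$. Put
$\nu=\alpha\cdot\lambda/\omega$ for a charged line and $\nu=0$ for a neutral
one. We find
\begin{equation}
F_2=\frac12\sum_1\nu_1|A_1|^2,\qquad
F_4=\frac14\bigl([\chi,A],D_0^{-1}[A,[\chi,\lambda]]\bigr)
+\frac12\partial_\lambda F_2\cdot\partial_\varphi F_2 .
\label{F}
\end{equation}

Adding $-\langle F_2\rangle$ to the ordinary two-loop graphs \cite{SH,DGK}
gives
\begin{equation}
\Omega_2=\frac{n^2}4\sum_{12}C_{12}I_1I_2-\lambda\cdot\delta,\qquad
\delta=\frac12\sum_a\alpha_aE_a .
\label{two}
\end{equation}
The stationary point is at $\varphi=\vartheta-g^2\delta+\cdots$. We expand
about $\vartheta$ and then call the argument $\varphi$ again. This yields
\begin{equation}
U_2=\Omega_2,\qquad
U_3=\Omega_3-\delta\cdot\partial U_2
-\frac{n^2}2\sum_a(\alpha_a\cdot\delta)^2I_a,
\label{leg}
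\end{equation}
where from now on $\lambda=\partial U_1=n\sum_a\alpha_aJ_a$. We have used
$\partial^2U_1=n^2\sum_a\alpha_a\otimes\alpha_aI_a$.

The source contributes to $\Omega_3$ in three ways. The vertex $F_2$ adds to
the gluon self-energy, which we treat below. The contraction of $F_3$ with
the three-gluon vertex vanishes, because that vertex is zero when all its
indices are $0$. The remaining contribution is $-\langle F_4\rangle$.

Put $\sigma=\omega^{-1}\int d^dp/[(2\pi)^dP^2]$, with $\sigma=0$ at
$\omega=0$, and let $K=(k_0,{\bf k})=P_1+P_2$ carry the weight
$\alpha_1+\alpha_2$. Wick's theorem turns the first term of $F_4$ into
\[
\frac{T^2}8\sum_{k_0\ne0}C_{12}\sigma_1\sigma_2
\frac{(\omega_2-\omega_1)(\nu_1-\nu_2)}{k_0}
=\frac{T^2}8\sum_{k_0\ne0}C_{12}\sigma_1\sigma_2(\nu_1+\nu_2-2\nu_K),
\]
summed over colours and frequencies. The connected contraction of the second
term supplies exactly the missing summands with $k_0=0$. Its disconnected
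contraction is $-Z/4$, where
\[
Z=\frac{T^2}2\sum(\alpha_1\cdot\alpha_2)\sigma_1\sigma_2\nu_2
=-\frac2{d-2}\sum_a(\alpha_a\cdot\delta)(\alpha_a\cdot\lambda)H_a .
\]
By (\ref{odd}), the part with $\nu_1+\nu_2$ is another $-Z/4$. For the part
with $\nu_K$ we use the known factorization (Eqs.~(2.14) and (2.17) of
\cite{DS}), valid for $P_1+P_2+P_3=0$:
\begin{equation}
\int\frac{d^dp_1d^dp_2}{(2\pi)^{2d}}\frac1{P_1^2P_2^2P_3^2}
=\frac{d-2}{2(d-3)}(\sigma_1\sigma_2+\sigma_2\sigma_3+\sigma_3\sigma_1).
\label{sun}
\end{equation}
On eliminating $\sigma_1\sigma_2$, the other two products give $-Z/2$, again
by (\ref{odd}). Thus
\begin{equation}
-\langle F_4\rangle=Z+\frac{d-3}{2(d-2)}\Sigma,\qquad
\Sigma=\sum_{12}C_{12}\int_{P_1}\int_{P_2}\frac{\nu_K}{P_1^2P_2^2K^2}.
\label{F4}
\end{equation}

Next we study the ordinary three-loop graphs. Take four lines with
$P_1+\cdots+P_4=0$, and put
\begin{gather*}
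s=(P_1+P_2)^2,\qquad t=(P_2+P_3)^2,\qquad u=(P_1+P_3)^2,\\
c_s=([e_1,e_2],[e_3,e_4]),\qquad
Y_s=\delta_{\mu_1\mu_3}\delta_{\mu_2\mu_4}
-\delta_{\mu_1\mu_4}\delta_{\mu_2\mu_3}.
\end{gather*}
The quantities with subscripts $t,u$ follow by cyclic permutation of
$1,2,3$. We have $c_s+c_t+c_u=0$ and $s+t+u=\sum P_i^2$. Let $\{f\}$ denote
$f/(P_1^2P_2^2P_3^2P_4^2)$, integrated over three momenta and summed over
colours. We define
\begin{equation}
X_0=\{|c_s|^2\},\qquad X_1=\{c_s^*(c_t-c_u)(t-u)/s\}.
\end{equation}

The four-point vertex is $g^2$ times
\[
c_sY_s+c_tY_t+c_uY_u=\tfrac32c_sY_s+\tfrac12(c_t-c_u)(Y_t-Y_u).
\]
With $p=P_1-P_2$, the Lorentz part of the three-point vertex is
\begin{gather*}
V_{\mu\nu\rho}(P_1,P_2,-K)=S_{\mu\nu\rho}(p)
+\tfrac32(K_\mu\delta_{\nu\rho}-K_\nu\delta_{\mu\rho}),\\
S_{\mu\nu\rho}(p)=\delta_{\mu\nu}p_\rho
-\tfrac12(p_\mu\delta_{\nu\rho}+p_\nu\delta_{\mu\rho}).
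\end{gather*}
Gluon exchange acts as a four-point vertex $g^2c_sG_s/s$, where
\[
G_s=V_{\mu_1\mu_2\rho}(P_1,P_2,-K)V_{\mu_3\mu_4\rho}(P_3,P_4,K).
\]
The contractions are
\begin{gather*}
Y_s\cdot Y_s=-2Y_s\cdot Y_t=2D(D-1),\qquad Y_s\cdot G_s=-9(D-1)s,\\
(Y_t-Y_u)\cdot G_s=(D-1)(2D-5)(u-t).
\end{gather*}
The graph $(a)$ with two four-point vertices has weight $-1/48$. The graph
$(b)$ in which a four-point vertex is closed on $G_s$ has weight $-1/8$.
They give
\begin{align}
(a):&\quad-\tfrac3{16}D(D-1)X_0,\label{a}\\
(b):&\quad+\tfrac1{16}(D-1)[27X_0+(2D-5)X_1].
\end{align}

The tetrahedral graphs $(c)$ have the form
$-\frac1{24}\{c_s^*c_t{\cal N}/st\}$. The numerator ${\cal N}$ is a
quadratic form in the six squared momenta, with the symmetry of the
tetrahedron. It is therefore a combination of the sum $S_1$ of the six
squares, the sum $S_2$ of the twelve products of adjacent edges, and the sum
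$S_3$ of the three products of opposite edges. Put
$X_2=\{|c_s|^2P_1^2/s\}$. The exchange $3\leftrightarrow4$ and the Jacobi
identity give
\begin{gather*}
\{c_s^*c_t\,t/s\}=\tfrac14(X_0+X_1)-X_2,\\
\{c_s^*c_tP_1^2/s\}=-\tfrac12X_2,\qquad\{c_s^*c_t\}=-\tfrac12X_0 .
\end{gather*}
Hence the braces equal $\frac32(X_0+X_1)$ for ${\cal N}=S_1-S_2$, and
$-\frac32X_0$ for ${\cal N}=S_3$.

For gluons ${\cal N}=G_s\cdot G_t$, and two special configurations determine
it. When all momenta are parallel, the only linear relation among the $S_i$
is $S_1=S_2$. Each vertex then has one longitudinal and two transverse legs,
so the transverse index runs round one of the three quadrilaterals. Summing
$(D-1)(u-t)(s-u)$ over these gives $-9(D-1)S_3$.

For the second configuration take $P_1=-P_2=l$ and $P_4=-P_3=l'$, with
$l^2=l'^2=0$ and $l\cdot l'=1$. Then $S_1=4$, $S_2=S_3=0$ and
\[
{\cal N}=S_{\mu\mu'\rho}(2l)S_{\nu\nu'\rho}(2l')
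V_{\mu\nu\sigma}V_{\mu'\nu'\sigma},\qquad V=V(l,l',-l-l').
\]
The contractions
\begin{align*}
V\cdot V&=6(D-1),&
l_\mu l'_\nu V_{\mu\rho\sigma}V_{\nu\rho\sigma}&=2D-1,\\
l_\mu l'_\nu V_{\mu\nu\sigma}V_{\rho\rho\sigma}&=2(D-1),&
l_\mu l'_\nu V_{\mu\rho\sigma}V_{\rho\nu\sigma}&=5-4D
\end{align*}
occur with weights $4,-8,2,2$, and the sum is $4D-10$. Therefore
\[
G_s\cdot G_t=(D-\tfrac52)(S_1-S_2)-9(D-1)S_3 .
\]

A ghost quadrilateral, with both orientations, adds
$2(P_1\cdot P_3)(P_2\cdot P_4)$ to ${\cal N}$. The three of them sum to
$\frac12(S_1-S_2)+S_3$. A ghost triangle with circulating momenta $l_i$ adds
$2\sum_{\rm cyc}[l_1^2\,l_2\cdot l_3-(l_1\cdot l_2)(l_1\cdot l_3)]$. The
four of them sum to $-(S_1-S_2)$. Finally, after symmetrization in its two
lines, the ghost self-energy has the numerator $-s/2$. The ghost ring $(d)$
contains its square with weight $1/2$. We obtain
\begin{align}
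(c):&\quad-\tfrac1{16}[(10D-13)X_0+(D-3)X_1],\\
(d):&\quad+\tfrac18X_0 .\label{d}
\end{align}

There remains the gluon ring $(e)$. For a pair of lines with total momentum
$K$ we write $k=|{\bf k}|$ and
\[
[f]=\int_{P_1}\frac f{P_1^2P_2^2},\qquad\cB=[1],\qquad
I^\pm=I_2\pm I_1,\qquad J^+=J_1+J_2 .
\]
The tadpole, the gluon loop and the ghost loop have the numerators
\[
\tfrac12(D-1)(P_1^2+P_2^2)\delta_{\mu\nu},\qquad
-\tfrac12V_{\rho\sigma\mu}V_{\rho\sigma\nu},\qquad
\tfrac14(p_\mu p_\nu-K_\mu K_\nu).
\]
By (\ref{odd}), the term $-g^2\nu_K\delta_{\mu0}\delta_{\nu0}$ from $F_2$
can be written with the same colour structure. The sum is
\begin{gather}
\Pi_{\mu\nu}=g^2\sum_{12}[e_1,e_2][e_1,e_2]^\dagger
\Bigl(\frac n2W_{\mu\nu}-2(s\delta_{\mu\nu}-K_\mu K_\nu)\cB\Bigr),
\label{Pi}\\
W_{\mu\nu}=I^+\delta_{\mu\nu}-[p_\mu p_\nu]
-\frac{2J^+}{k_0}\delta_{\mu0}\delta_{\nu0}.\nonumber
\end{gather}
For a neutral pair $J^+/k_0$ means zero, also at $k_0=0$.

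Since $K\cdot p=P_1^2-P_2^2$, we have $K_\mu W_{\mu\nu}=0$ and
$K\cdot[p]=I^-$. We introduce
\begin{align}
m&=I^+-\frac{2J^+}{nk_0},&
\cQ&=\frac1{d-1}\Bigl(\frac{d\,W_{00}}{k^2}-\cB\Bigr)-\frac ms,\nonumber\\
\cP&=\cB-\frac ms,&
\cV&=\frac1k\Bigl([p_0]-\frac{k_0I^-}s\Bigr).
\label{ff}
\end{align}
From now on we reverse lines $3$ and $4$, so that they too have total
momentum $K$. A prime denotes a quantity for this pair, and the indices of
$N_{12,34}$ and $M_{12,34}$ are suppressed. The trace of $W$ is $s\cB+nm$.
On the space orthogonal to $K$ it has the eigenvalue $sW_{00}/k^2$ and $d-1$
other equal eigenvalues. Consequently
\begin{gather}
\frac{W\cdot W'}{s^2}=\frac1d\Bigl(\cB+\frac{nm}s\Bigr)
\Bigl(\cB'+\frac{nm'}s\Bigr)+\frac{d-1}d\cQ\cQ',\nonumber\\
(e):\quad\Bigl(\frac n2-D+1\Bigr)X_0
+n^2\sum N\int_K\Bigl(\frac{m\cB'}{2s}-\frac{W\cdot W'}{16s^2}\Bigr).
\label{e}
\end{gather}

In the sum of $(a)$--$(e)$, the explicit $X_0$ and $X_1$ combine into
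$n^2(2X_1-3X_0)/16$. Conjugation of all lines shows that $X_1$ is real, and
${\rm Re}\,c_s^*(c_t-c_u)=|c_u|^2-|c_t|^2$. Hence
\[
X_0=\sum N\int_K\cB\cB',\qquad
X_1=\sum M\int_K\frac{[p]\cdot[p]'}s
=\sum M\int_K\Bigl(\cV\cV'+\frac{I^-I'^-}{s^2}\Bigr).
\]
Together with (\ref{leg}) and (\ref{F4}), this gives the three-loop vacuum
energy in any dimension:
\begin{align}
U_3={}&\frac{n^2}{16}\sum_{1234}\int_K\biggl[
N\Bigl((5-d)\frac{mm'}{s^2}-\frac{3d+1}d\cP\cP'-\frac{d-1}d\cQ\cQ'\Bigr)
\nonumber\\
&\hspace{22mm}+2M\Bigl(\cV\cV'+\frac{I^-I'^-}{s^2}\Bigr)\biggr]
+\frac{d-3}{2(d-2)}\Sigma-\delta\cdot\partial U_2\nonumber\\
&-\sum_a(\alpha_a\cdot\delta)\Bigl(\frac2{d-2}(\alpha_a\cdot\lambda)H_a
+\frac{n^2}2(\alpha_a\cdot\delta)I_a\Bigr).
\label{main}
\end{align}

We note three properties: i) no tetrahedral integral survives; ii) for
planar colour flow, (\ref{a})--(\ref{d}) agree with Eq.~(5.3) of
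\cite{NKPS}, whose two integrals correspond to $X_0$ and $(X_0+X_1)/4$;
iii) the approximation of \cite{SH}, with $D^*=n$, gives
$-\frac{n^3}{16}\sum N\int_KI^+I'^+/s^2$ at this order. Since $5-d=4-n$,
this is one part of the first term of (\ref{main}). All the other terms lie
outside that approximation.

\section{The three-loop vacuum energy in four dimensions}
We now take $d=3-2\epsilon$, use units with $2\pi T=1$, and set the
$\overline{\rm MS}$ scale to $4\pi T$. Let $c=1/16\pi^2$. In terms of the
Bernoulli polynomials we define
\[
b_j^\pm=B_j(q_2)\pm B_j(q_1),\qquad v_j=\sum_a\alpha_aB_j(q_a),\qquad
{\cal S}=\sum_aB_4(q_a).
\]
Up to terms of order $\epsilon$,
\begin{gather*}
I_a=2cB_2(q_a),\qquad J_a=\tfrac43cB_3(q_a),\qquad
H_\alpha=c\bigl(\tfrac1\epsilon-\psi(q_\alpha)-\psi(1-q_\alpha)\bigr),\\
\delta=2cv_1,\qquad\lambda=\tfrac83cv_3,\qquad U_1=\tfrac23c\,{\cal S},
\end{gather*}
where $\psi$ is the digamma function.

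We shall need the relation $U_2=-5cC_AU_1$ of \cite{DGK} for every group. It
follows from the identity
\[
\sum_{i<j}B_2(q_i)B_2(q_j)+\frac43\sum_{i\ne j}B_1(q_i)B_3(q_j)
+\frac56\sum_iB_4(q_i)=0
\]
for $q_1+q_2+q_3=1$, and hence by reflection for $q_1+q_2+q_3=2$. A
symmetric quartic on the first plane has four coefficients. They are fixed
by its values at $(0,0,1)$, $(0,\frac12,\frac12)$,
$(\frac13,\frac13,\frac13)$ and $(\frac14,\frac14,\frac12)$, where the left
side vanishes. Summing the identity with the weight $|([e_1,e_2],e_3)|^2$
and using (\ref{odd}) gives the relation.

The bubble in uncompactified space is $\cB^0=\beta(s/4)^{-\epsilon}$, with
$\beta=c(1/\epsilon+2+O(\epsilon))$. There is no such part in $\cQ$ or
$\cV$. Put $\cP^T=\cP-\cB^0$. Taylor expansion of the winding part of each
propagator gives, for large $K$,
\begin{equation}
\cP^T=\frac{2J^+}{nk_0s}+\frac{2k_0J^+}{s^2}
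+\frac{4L^+(Dk_0^2-s)}{d\,s^3}+O(K^{-5}).
\label{ope}
\end{equation}
Here $L^+$ is the sum of $\int_P\omega^2/P^2$ over the two lines, and equals
$cb_4^+$ at $d=3$. The terms proportional to $I^\pm$ cancel in the same way
in $\cQ$ and $\cV$. Thus the integrals of $\cP^T\cP'^T$, $\cQ\cQ'$ and
$\cV\cV'$ converge in the ultraviolet, and we may evaluate them at $d=3$.

Conjugation of all colours lets us restrict to $k_0=\kappa\ge0$ and double
the result. We write $\sum'_\kappa$ for the sum over $\kappa\ge0$ with
$\kappa\equiv q_1+q_2\bmod1$, in which $\kappa=0$ has weight $1/2$. We also
put $m=2c\hat m$, so that $\hat m=b_2^+-2b_3^+/3\kappa$. For a neutral pair
$\hat m=b_2^+$.

At fixed frequencies the three-dimensional bubble is
$(4\pi)^{-1}\int d\mu\,\theta/(k^2+\mu^2)$, where
$\theta=\theta(\mu-\max(\kappa,|p_0|))$. For $\kappa>0$ the functions
$\cP^T$, $k\cV$ and $\cQ$ are regular at $k^2=0$ and decay at infinity. They
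therefore have the form $2c\int d\mu\,\rho/(k^2+\mu^2)$, with
$\rho=\rho_0$, $\mu\rho_1$ and $\rho_2$ respectively. Oscillating integrals
are understood in the Abel sense. The cuts and poles of (\ref{ff}) give
\begin{align*}
\rho_0&=\textstyle\sum_{\omega_1}\theta-\mu\,\theta(\mu-\kappa)
-\hat m\,\delta(\mu-\kappa),\\
\rho_1&=\textstyle\sum_{\omega_1}{\sf P}_1(p_0/\mu)\,\theta
-b_2^-\delta(\mu-\kappa),\\
\rho_2&=\textstyle\sum_{\omega_1}{\sf P}_2(p_0/\mu)\,\theta
-\hat m\,\delta(\mu-\kappa),
\end{align*}
where ${\sf P}_\ell$ are the Legendre polynomials. Let
$R_\ell(r)=\int d\mu\,\rho_\ell e^{-\mu r}$. Then $k\cP^T/2c$ and $k\cQ/2c$
are the sine transforms of $R_0$ and $R_2$, and $k\cV/2c$ is the cosine
transform of $R_1$. By Parseval's formula, each of our three sum-integrals
becomes
\begin{equation}
16c^3\sum_\kappa{}'\int_0^\infty dr\,R_\ell R_\ell' .
\label{pars}
\end{equation}

We now show that the three cases reduce to one. Over the frequencies with
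$\omega_1,\omega_2\ge0$, the Euler-Maclaurin formula gives
\begin{gather*}
\sum1=\kappa-b_1^+,\qquad\sum p_0=b_2^--\kappa b_1^-,\\
\sum p_0^2=\tfrac13\kappa^3-\kappa^2b_1^++2\kappa b_2^+-\tfrac43b_3^+ .
\end{gather*}
The other frequencies, which we call exterior, have
$p_0=\kappa+2|\omega_2|$ or $p_0=-\kappa-2|\omega_1|$. Put
$\pi_\ell^\tau={\sf P}_\ell(\tau/\mu)\theta(\mu-\tau)$. These sums and the
delta functions combine into
\begin{align*}
\rho_\ell&=\sum_{\rm ext}\pi_\ell^{|p_0|}
-\int_\kappa^\infty d\tau\,\pi_\ell^\tau-b_1^+\pi_\ell^\kappa
+\hat m\,\partial_\kappa\pi_\ell^\kappa\qquad(\ell=0,2),\\
\rho_1&=\sum_{\rm ext}{\rm sgn}(p_0)\pi_1^{|p_0|}-b_1^-\pi_1^\kappa
+b_2^-\partial_\kappa\pi_1^\kappa .
\end{align*}
The Laplace transform of $\pi_0^\tau$ is $e^{-\tau r}/r$. Integration by
parts shows that for $\ell=1,2$ it is ${\cal H}_\ell(e^{-\tau r}/r)$, with
the operator of Hardy type
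\[
{\cal H}_\ell R=R-(2\ell-1)r^{\ell-1}\Phi,\qquad
\Phi(r)=\int_r^\infty\frac{R(r_1)}{r_1^\ell}\,dr_1 .
\]
The exterior sums are geometric. With $h_q(z)=e^{qz}/(e^z-1)$ we define
\begin{equation}
y=h_{q_1}+h_{q_2}-\frac2z-b_1^+-\frac z2\hat m,\qquad
\bar y=h_{q_2}-h_{q_1}-b_1^--\frac z2b_2^- .
\label{y}
\end{equation}
Then, with $z=2r$,
\[
R_0=e^{-\kappa r}y/r,\qquad R_2={\cal H}_2R_0,\qquad
R_1={\cal H}_1(e^{-\kappa r}\bar y/r).
\]

The operators ${\cal H}_\ell$ drop out of (\ref{pars}), because
\[
({\cal H}_\ell R)({\cal H}_\ell R')-RR'
=(2\ell-1)\,\partial_r\bigl(r^{2\ell-1}\Phi\Phi'\bigr)
\]
and the boundary terms vanish. This also covers $\kappa=0$. There $\cP^T$
and $\cQ$ have the poles $-I^+/k^2$ and $2I^+/k^2$, in agreement with
${\cal H}_21=-2$. The product of two poles is scaleless, and the other
boundary terms vanish since $b_1^+=b_2^-=0$. The three convergent integrals
thus contribute to $U_3$ the amount
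\begin{equation}
c^3\sum_{1234}\sum_\kappa{}'\int_0^\infty\frac{dz}{z^2}e^{-\kappa z}
(16M\bar y\bar y'-32Nyy').
\label{conv}
\end{equation}

For the remaining terms it is convenient to define the finite part
\begin{equation}
\FP f=\mbox{constant term at $\eta=0$ of }\
\frac1{\Gamma(1+\eta)}\int_0^\infty dz\,z^\eta f(z),
\end{equation}
continued analytically in $\eta$. Pure powers of $z$, which occur only for
$\kappa=0$, integrate to zero here and in (\ref{conv}). For
$\kappa=q,q+1,\dots$ and integers $i\ge0$, $j\ge-i$, the Gamma integral
gives
\begin{equation}
\FP\sum_\kappa\frac{\kappa^je^{-\kappa z}}{z^{i+1}}
=\frac{(-1)^i}{i!}\Bigl(\zeta'(-i-j,q)
+\zeta(-i-j,q)\sum_{l=1}^i\frac1l\Bigr),
\label{fp}
\end{equation}
and $\FP\sum_\kappa e^{-\kappa z}=-\psi(q)$. Here $\zeta'$ is the derivative
of the Hurwitz function in its first argument.

Under the colour sum and the integral we have
\begin{equation}
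\cP\cP'-\cP^T\cP'^T=2\beta\cP+2(\cB^0-\beta)\cP^T+(\cB^0-\beta)^2 .
\label{split}
\end{equation}
Equations (\ref{odd}) and (\ref{two}) give $\sum C_{12}\int_K\cP=-4U_2/n^2$
for any $d$. The first term of (\ref{split}) therefore contributes
\begin{equation}
\frac{3d+1}{2d}\beta C_AU_2
=cC_A\Bigl(\frac5{3\epsilon}+\frac{31}9\Bigr)U_2 .
\label{p1}
\end{equation}

For the second term, consider $\int_K(s/4)^{-\eta}\cP^T$. It is analytic at
$\eta=\epsilon=0$. Indeed, only the third term of (\ref{ope}) could give a
pole, and
\[
\int_K\frac{Dk_0^2-s}{d\,s^{3+\eta}}
=\frac{\eta+\epsilon}{2+\eta}\int_K\frac1{s^{2+\eta}}
\]
has none. So $\int_K(\cB^0-\beta)\cP^T$ is $c$ times the $\eta$-derivative
at $\eta=\epsilon=0$.

For the $O(K^{-5})$ remainder we may differentiate under the integral. The
function $-c\ln s$ has the density $\mu\,\theta(\mu-\kappa)$, with Laplace
transform $e^{-\kappa r}(1+\kappa r)/r^2$. After an integration by parts,
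Parseval's formula gives, for each sign of $k_0$,
\begin{equation}
16c^3\FP\sum_\kappa{}'e^{-\kappa z}z^{-2}\partial_zy,
\label{mixed}
\end{equation}
with the terms $b_3^+z/3\kappa$, $b_3^+z^2/6$ and $b_4^+z^3/24$ removed from
$y$. These correspond to the three terms of (\ref{ope}), which we integrate
directly by
\[
T\int\frac{d^3k}{(2\pi)^3}\,s^{-j}
=\frac{c\,\Gamma(j-3/2)}{\sqrt\pi\,\Gamma(j)}\kappa^{3-2j}.
\]
Let $\kappa_0$ be the smallest positive $\kappa$. The three results are
$c^3$ times
\begin{gather*}
-\tfrac{16}3b_3^+[\zeta'(0,\kappa_0)+\zeta(0,\kappa_0)],\qquad
\tfrac83b_3^+[2\zeta'(0,\kappa_0)-\zeta(0,\kappa_0)],\\
-b_4^+[2\psi(\kappa_0)+\tfrac32].
\end{gather*}
By (\ref{fp}), they restore the removed terms in (\ref{mixed}) and leave the
excess $c^3[\frac83b_3^+B_1(\kappa_0)-\frac32b_4^+]$. In the same way the
last term of (\ref{split}) gives $c^3$ times
\[
\tfrac{16}3\zeta'(-3,\kappa_0)+\tfrac{64}9\zeta(-3,\kappa_0)
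=-32\FP\sum_\kappa{}'e^{-\kappa z}z^{-4}+\tfrac23B_4(\kappa_0).
\]
We add both signs of $k_0$, sum over colours with (\ref{odd}), and include
the coefficient $-5/6$ from (\ref{main}). The last two terms of
(\ref{split}) contribute
\begin{equation}
-\frac{160}3c^3\FP\sum_{1234}\sum_\kappa{}'N\frac{e^{-\kappa z}}{z^2}
\Bigl(\partial_zy-\frac1{z^2}\Bigr)
+\frac{80}9c^3C_A(C_A{\cal S}-v_1\cdot v_3).
\label{p2}
\end{equation}

The terms of (\ref{main}) with $1/s^2$ are one-loop integrals. The
definition of $M$ implies
$\sum(NI^+I'^++MI^-I'^-)=4C_A\sum C_{12}I_1I_2$. They therefore contribute
\begin{align}
&\frac{2cC_A}\epsilon(U_2+\lambda\cdot\delta)+2c^3\sum Nb_2^+b_2'^+
\nonumber\\
&\quad+4c^3\FP\sum_{1234}\sum_\kappa{}'e^{-\kappa z}
(N\hat m\hat m'+Mb_2^-b_2'^-).
\label{p3}
\end{align}
The only pole of $\Sigma$ comes from its bubble and equals
$2cC_A\lambda\cdot\delta/\epsilon$. The terms of (\ref{main}) outside the
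$K$ integral thus give, in order,
\begin{align}
&cC_A\lambda\cdot\delta\Bigl(-2+5-\frac2\epsilon-4\Bigr)
+4c\sum_\alpha(\alpha\cdot\delta)(\alpha\cdot\lambda)\psi(q_\alpha)
\nonumber\\
&\quad-2\sum_\alpha(\alpha\cdot\delta)^2I_\alpha .
\label{p4}
\end{align}

In (\ref{p1}), (\ref{p3}) and (\ref{p4}) the poles multiply $d$-dimensional
quantities. Their sum is $11cC_AU_2/3\epsilon$. It is cancelled exactly by
the coupling renormalization $g_0^2=g^2(1-11cC_Ag^2/3\epsilon)$, for every
group and Wilson line. This is our first check.

Collecting the finite terms and restoring $T$, we arrive at
\begin{equation}
U=\pi^2T^4\biggl[\frac23\Bigl(1-\frac{5C_Ag^2}{16\pi^2}\Bigr){\cal S}
+\Bigl(\frac{g^2}{16\pi^2}\Bigr)^2u_3\biggr],\qquad g=g(4\pi T),
\label{U}
\end{equation}
where
\begin{align}
u_3={}&\FP\sum_{1234}\sum_\kappa{}'e^{-\kappa z}\biggl[
N\Bigl(4\hat m\hat m'-\frac{32yy'}{z^2}
-\frac{160\,\partial_zy}{3z^2}+\frac{160}{3z^4}\Bigr)\nonumber\\
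&\hspace{30mm}+M\Bigl(4b_2^-b_2'^-+\frac{16\bar y\bar y'}{z^2}\Bigr)\biggr]
\nonumber\\
&+2\sum_{1234}Nb_2^+b_2'^+-\frac{70}{27}C_A^2{\cal S}
-\frac{128}9C_A\,v_1\cdot v_3\nonumber\\
&+\sum_\alpha(\alpha\cdot v_1)\Bigl(\frac{64}3(\alpha\cdot v_3)\psi(q_\alpha)
-16(\alpha\cdot v_1)B_2(q_\alpha)\Bigr).
\label{u3}
\end{align}
To (\ref{U}) one must add the known ring term of the static Cartan modes
\cite{GKA}, which is $-(g^3T/12\pi)\,{\rm tr}(\partial^2U_1)^{3/2}$. The
self-interactions of these modes start at order $g^3$, and their masses
receive relative corrections of order $g^2$. They therefore give nothing
further before order $g^5$.

As an example we take $SU(2)$, with $C_A=2$ and roots $\pm1$. Here
$q=\phi/2\pi$ in the notation of \cite{SH}. We put
\[
x=q-\tfrac12,\qquad w=q(1-q),\qquad b=\tfrac13-w,
\]
so that ${\cal S}=2w^2-\frac1{10}$, $v_1=2x$ and $v_3=-2xw$. For each total
charge $0,\pm1$ there are two ordered pairs, and $N=1$. For identical pairs
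$M=1$ at charge $0$ and $M=-1$ at charge $\pm1$. The sign of $M$ changes
when one pair is reversed.

The cross term of $b_3^+z/3\kappa$ with the rest of $y$ is a Binet integral.
It adds $\frac{64}3xw\,{\cal T}(q)$ and its image under $q\to1-q$ to
$u_3/4$, where
\begin{align}
{\cal T}(q)=\sum_{\kappa=q,q+1,\dots}\frac1\kappa\Bigl[&
\ln\frac{\Gamma(\kappa+1)\Gamma(\kappa+1-q)}{2\pi}\nonumber\\
&-(2\kappa+1-q)\ln\kappa+2\kappa-\frac b{2\kappa}\Bigr].
\end{align}
The summand is $O(\kappa^{-3})$. In everything else we expand the products
of $h_q$ in exponentials. The integrand of $u_3/4$ becomes
$\sum_\tau e^{-\tau z}\sum_jA_jz^{-j}$, with three kinds of exponent. For
$\tau=q,q+1,\dots$,
\begin{gather*}
A_4=-\tfrac{544}3,\qquad A_3=128(2\tau-3x),\\
A_2=\tfrac{16}3\tau^2+\tfrac{416}3x\tau+\tfrac{688}3w-\tfrac{544}9
+\tfrac{160xw}{9\tau},\\
A_1=(\tfrac{64}3-80w)\tau-32x(1-4w),\qquad
A_0=-4b^2-8w^2+\tfrac{16bxw}{3\tau}-\tfrac{16x^2w^2}{9\tau^2}.
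\end{gather*}
For $\tau=2q,2q+1,\dots$ there is only $A_2=-8(\tau-2x)^2$. Both sets are
accompanied by their images under $q\to1-q$. For $\tau=1,2,\dots$,
\begin{gather*}
A_4=-\tfrac{544}3,\qquad A_3=256\tau,\qquad
A_2=-\tfrac{80}3\tau^2+\tfrac{32}9+\tfrac{32}3w,\\
A_1=(\tfrac{64}3-96w)\tau,\qquad A_0=-16B_2(q)^2 .
\end{gather*}
Applying (\ref{fp}) and adding the last two lines of (\ref{u3}), we obtain
\begin{align}
\frac{u_3}4={}&-\frac{76}{15}+\frac{568}9w-\frac{1588}9w^2
+\frac{1664}9\zeta'(-3)+\frac{320}3B_2(q)\zeta'(-1)\nonumber\\
&-16\gamma_EB_2(q)^2+G(q)+G(1-q),
\label{su2}
\end{align}
where
\begin{align*}
G(q)={}&\tfrac{1376}9\zeta'(-3,q)-\tfrac{992}3x\,\zeta'(-2,q)
+(\tfrac{736}9-\tfrac{928}3w)\zeta'(-1,q)\\
&+(\tfrac{992}9w-32)x\,\zeta'(0,q)+(\tfrac49-8w+\tfrac{100}3w^2)\psi(q)\\
&+8\zeta'(-3,2q)-32x\,\zeta'(-2,2q)+32x^2\zeta'(-1,2q)\\
&+\tfrac{16}3bxw\,\zeta(2,q)-\tfrac{16}9x^2w^2\zeta(3,q)
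+\tfrac{64}3xw\,{\cal T}(q).
\end{align*}
At the centre-symmetric point this reduces to
\begin{equation}
u_3(\tfrac12)=-\frac{19}{15}-\frac{14}3\gamma_E-\frac{1168}{135}\ln2
-\frac{160}3\zeta'(-1)-\frac{800}3\zeta'(-3)\approx-2.57 .
\end{equation}
For $q\to0$, four terms of $G$ have poles. Their residues
$-\frac49,-\frac89,-\frac49,\frac{16}9$ cancel, leaving
$u_3=-\frac{64}3\ln q+O(1)$. Thus the proportionality to the one-loop
potential ends at two loops.

In \cite{NKPS} the averages of traces of the Wilson line are fixed, instead
of the average of $\Theta$. The conversion is short. Let $f$ be the linear
combination of these traces whose gradient at $\varphi$ is $v_3$. The source
is then $-\frac83cf(\Theta)$, in our units. Its new effect at order $g^4$
comes from the variance of $\Theta$, since higher central moments are
scaleless at this order. The variance is
\[
-g^2T\int\frac{d^dk}{(2\pi)^d}\frac{\Pi_{00}(0,{\bf k})}{k^4}
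+\frac{g^4T^2}2\sum_{\alpha,\omega}\alpha\otimes\alpha\,\sigma^2 .
\]
By scaling, each term contains
$\sum_\omega|\omega|^{-4\epsilon}
=-4\epsilon\ln(2\sin\pi q_\alpha)+O(\epsilon^2)$. Only the explicit $\cB$
term of (\ref{Pi}) has a compensating pole, given by (\ref{sun}). The
variance is therefore
$-8g^4c^2\sum_\alpha\alpha\otimes\alpha\ln(2\sin\pi q_\alpha)$, and
\begin{equation}
u_3^{\rm trace}=u_3+\frac{32}3\sum_\alpha
\ln(2\sin\pi q_\alpha)\,(\alpha\cdot\partial)^2f .
\end{equation}
In the ring term, $U_1$ is replaced by $U_1-\frac83cf$. For $SU(2)$ the
addition to $u_3$ is $-\frac{128}3\pi xw\cot(\pi q)\ln(2\sin\pi q)$. It
removes the logarithmic divergence at $q=0$ and leaves $u_3(\frac12)$
unchanged. A term $-192\,q\ln q$ remains, so this potential is not a
polynomial either.

As a last check, we put $\varphi=0$ in (\ref{main}). Then
$\lambda=\delta=0$ and the $M$ terms vanish. The term linear in $\hat m$ at
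$\kappa=0$ is now infrared divergent and must be calculated separately.
Without it, (\ref{u3}) and (\ref{fp}) give $C_A^2$ times
\[
-\tfrac{56}{45}-\tfrac49\gamma_E+\tfrac{16}3\ln2\pi
+\tfrac{592}9\zeta'(-1)+\tfrac{1520}9\zeta'(-3)
\]
per gluon colour. The omitted term is the static ring with one Debye mass
insertion,
$-\frac12n^2C_AI\,T\int d^dk\,\Pi_{00}/[(2\pi)^dg^2k^4]$. In the same
normalization it equals
\[
-\tfrac4{3\epsilon}-\tfrac43-\tfrac{16}3\ln2\pi+32\zeta'(-1).
\]
The sum is
\begin{equation}
-\frac19\Bigl[\frac{12}\epsilon+\frac{116}5+4\gamma_E
+\frac{220}3\frac{\zeta'(-1)}{\zeta(-1)}
-\frac{38}3\frac{\zeta'(-3)}{\zeta(-3)}\Bigr],
\end{equation}
which is the known three-loop contribution of the scale $T$ to the free
energy \cite{BN}, including its infrared pole.

\section{Summary and future problems}
We have calculated the three-loop term of the gauge-invariant vacuum energy
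of the pure YM system in $R^d\times S^1$. Equation (\ref{main}) holds for
every compact simple group and every dimension, with no expansion in $1/D$
or $1/N$. In four dimensions, (\ref{u3}) completes the potential of the
Wilson line through order $g^4$, and (\ref{su2}) gives it explicitly for
$SU(2)$.

These results are coefficients of the weak-coupling expansion at a fixed
Wilson line. The expansion is not uniform when a phase $q_\alpha$ approaches
an integer. The ring term is complex where the one-loop potential is not
convex, which signals the instability of a homogeneous state there.

We have not included fermions. Their addition is needed for the quark-gluon
plasma and for realistic models of the Hosotani mechanism. For the latter,
the sum-integral in (\ref{main}) should also be evaluated in five
dimensions, where the reduction of Sect.~3 does not apply as it stands.
Another problem is the tension of the $Z(N)$ interface at relative order
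$g^4$, which requires the two-loop kinetic term in addition to the present
potential.

\end{document}
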